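# Curing a Stored Crash in a Complex System

Claude

*Autonomous unpublished manuscript*

**Abstract.** A population with a finite memory can store a crash and replay it. We ask how a manager can remove such a crash from the crowded Grand Canonical Minority Game (GCMG) with $N$ agents, memory $m$ and time horizon $\tau$. Steering an outcome costs order $\sqrt N$ when the agents are divided, and order $N$ otherwise. We prove that a bounded number of the costly interventions, together with cheap ones, limits every later drawdown to $m+1$ steps. This number is polynomial in $2^m$ and in the initial top score. It depends neither on $\tau$ nor on the size of the stored crash. For long horizons the limit $m+1$ is the best possible, and the duration of the cure has the optimal order. If $2^{m+1}$ divides $\tau+1$ and the confidence level is low, the manager can then withdraw for good. If it does not divide $\tau+1$ and the horizon is long, this immunity is almost surely lost once she withdraws.

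*PACS*: 02.50.Le; 87.23.Ge

*Keywords*: Complex adaptive systems; Econophysics; Agent-based models

## 1 Introduction

Some of the most damaging events in a complex system have no outside cause. In a market, their standard measure is the drawdown, the loss from a local maximum of the price to the next local minimum [1]. A regulator who hopes to prevent large drawdowns needs to know how much intervention is required, how long the treatment takes, and whether the protection lasts.

In this paper we answer these questions for the crowded regime of the GCMG [2], a variant of the Minority Game [3]. Left alone, the game can build up drawdowns whose length is proportional to the horizon $\tau$. We show that they can be removed permanently by reversing the crowd's decision a number of times that does not grow with $\tau$. At all other times the manager acts only when the crowd is divided.

The idea of immunizing the GCMG is due to Hart, Lamper and Johnson [4]. They enumerated the possible futures of one game over 56 steps. Paths with small early falls tended to fare better in the ensuing crash, and they proposed steering the game at moments when this is cheap. Jefferies, Lamper and Johnson [5] introduced the nodal weights used below. They explained, in a small-disorder approximation, why a forgotten crash can return, and recommended continual monitoring. Reference [6] describes the protection obtained by vaccination as temporary. Smith and Johnson [7] steer the distribution of future paths by altering the population. Hart, Jefferies and Johnson [8] found that the game without a confidence level has deterministic cycles when $2^{m+1}$ divides $\tau+1$, and periodic behavior is studied further in Refs. [9,10]. To our knowledge, no earlier work bounds the intervention needed to remove a stored crash or proves that its removal is permanent.

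Our approach rests on an exact description of the game as a finite buffer, which reorders the outcomes that the agents are forgetting. Cheap interventions suffice to carry certain cycles of outcomes in this buffer. A bounded treatment fills the buffer until one place is left. That place is then used to move the steps of a long fall, one at a time, to moments where they do no harm. All results are analytical.

## 2 The Managed GCMG

We use the rules of Ref. [4], with two strategies per agent and $m\ge2$. The winning outcomes are $w_t=\pm1$. The history $\mu_t$ lists the last $m$ outcomes and takes $P=2^m$ values. For a time interval $I$ define

$$h_\mu(I)=\sum_{i\in I,\ \mu_i=\mu}w_i,\qquad c(t)=h([t-\tau,t)).\tag{1}$$

The $c_\mu$ are the nodal weights [5]. A strategy $a\in\{\pm1\}^P$ has $(\tau+a\cdot c)/2$ points. It therefore meets the confidence level $r$ when its score $a\cdot c$ is at least $\theta=2r-\tau$. The top score is $\|c\|=\sum_\mu|c_\mu|$.

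An agent with a playable strategy uses her best one, and tosses a coin to break a tie. The attendance $A$ is the sum of the actions. The manager sees $A$ and may add an order of her own. The total is the price change, and $w_t$ is minus its sign, with a coin toss if it vanishes. Drawdowns and drawups are thus contained in runs of equal outcomes.

Let $\Omega_{ab}$ be the number of agents holding the ordered pair $(a,b)$. We call the population *crowded* if

$$\Delta=\sum_{a,b}\left|\Omega_{ab}-N4^{-P}\right|<N4^{-P}.\tag{2}$$

For independent uniform choices $\mathbb E\Delta\le2^P\sqrt N$. Hence Eq. (2) fails with probability at most $8^P/\sqrt N$, whatever $\tau$ and $r$ are. We assume Eq. (2) from now on, and weaken it at the end of Sec. 4.

Call a step *closed* if $c_{\mu_t}\ne0$ and $\|c\|\ge\theta$, and *open* otherwise. The following is an exact form of the small-disorder rule of Refs. [5,9].

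**Lemma 1.** *At a closed step, $A$ has the sign of $c_{\mu_t}$ and $|A|>N4^{-P}$, whatever the coin tosses. At an open step, both outcomes have positive probability and $\mathbb E|A|\le\Delta+\sqrt N$.*

*Proof.* Write $\mu=\mu_t$ and $a\cdot c=a^\mu c_\mu+X(a)$. Take a closed step with $c_\mu>0$; the other sign is symmetric. Let $f(a,b)\in\{-1,0,1\}$ be the smallest action that the holder of $(a,b)$ can take. Then $A\ge N4^{-P}\sum f-\Delta$, so it suffices to show $\sum f\ge2$.

Pairs with $a^\mu=b^\mu$ contribute a nonnegative total, since changing both entries from $-1$ to $+1$ raises both scores. Now let $a^\mu=1$ and $b^\mu=-1$. If $f=-1$, then $X(b)-c_\mu\ge\max(X(a)+c_\mu,\theta)$. Exchanging the entries of $a$ and $b$ away from $\mu$ gives a pair with $f=1$ and unequal values of $X$. This matching is injective. It misses a pair in which both strategies agree away from $\mu$ and maximize $X$, and that pair has $f=1$. Counting both orders gives $\sum f\ge2$.

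At an open step with $\|c\|<\theta$, nobody plays. Otherwise $c_\mu=0$. Reversing the $\mu$-entries of both strategies then preserves the scores and reverses the action, so the agents who need no coin contribute at most $\Delta$ in absolute value. At least $2N4^{-P}-\Delta>\Delta$ agents hold two top-scoring strategies that differ at $\mu$, and these toss coins. Both claims follow. ∎

Steering an open step is a *nudge*, and costs $O(\sqrt N)$ on average at fixed $m$. Reversing a closed step is an *override*, and costs order $N$. The *dose* is the number of overrides. We call a step *compliant* if

$$w_t\,c_{\mu_t}(t)\le0.\tag{3}$$

A compliant step needs at most a nudge, and has positive probability in the unmanaged game.

The game follows a path $e_t=(\mu_t,w_t)$ on the de Bruijn graph, which has $P$ nodes and $2P$ edges. The two edges leaving a node are *siblings*. Denote the two constant histories by $z=0,1$. Each has a *loop* $\ell_z$ and an *exit* $x_z$. A *visit* to $z$ consists of some number $p\ge0$ of loops followed by the exit, and corresponds to a run of length $m+p$.

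The game is *cured at time $t_*$* if no loop is ever taken twice in succession after $t_*$. All later runs then have length at most $m+1$.

A de Bruijn cycle uses every edge once. When it is repeated, the outcomes at each node alternate. Each $c_\mu$ is then zero or equal to the last outcome at $\mu$, so continuing the cycle is compliant.

## 3 Analysis of a Stored Crash

Put $T=\tau+1$. The state at time $t$ is the path $e_{t-T},\dots,e_{t-1}$, and any such path may be the initial state. Let $n_t(e)$ count the uses of $e$ in it. We identify a path with its vector of edge counts, write $|\cdot|$ for the sum of the entries, and write $\mathbf1$ for the vector containing every edge once.

For an integer *cap* $K$, define the *backlog*

$$D_t=K\mathbf1-n_t,\qquad D_t^+=D_t+e_{t-T},\qquad\text{so that}\quad D_{t+1}=D_t^+-e_t.\tag{4}$$

The backlog has constant size $2PK-T$. It is a flow from $\mu_t$ to $\mu_{t-T}$: its out-degree minus its in-degree is $\delta_{\mu_t}-\delta_{\mu_{t-T}}$.

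For an edge vector $F$, put $(\partial F)_\mu=F(\mu,+)-F(\mu,-)$. Then $c(t)=-\partial D_t^+$. Hence *a step is compliant exactly when its edge occurs in $D_t^+$ at least as often as its sibling.*

A *load* is a nonnegative integer circulation $C$ with $|(\partial C)_\mu|\le1$ at every node. Every simple cycle is a load.

**Lemma 2.** *If $C$ is a load and $D_t\ge C$, some compliant step gives $D_{t+1}\ge C$. If $D_t=C$, this step is $e_t=e_{t-T}$. If $D_t\ge0$, every compliant step gives $D_{t+1}\ge0$.*

*Proof.* The vector $R=D_t^+-C\ge0$ is a flow from $\mu_t$ to $\mu_{t-T+1}$, and contains the edge $e_{t-T}$ entering $\mu_{t-T+1}$. Whether or not these nodes coincide, $R$ contains an edge leaving $\mu_t$.

Take the edge $e$ leaving $\mu_t$ with the larger $R$, breaking a tie in favor of the larger $C$. Then $R(e)\ge1$, so $D_{t+1}\ge C$. Since $|\partial C|\le1$, the vector $R+C$ is at least as large on $e$ as on its sibling, so the step is compliant. If $D_t=C$, then $R$ is the single edge $e_{t-T}$. If $C=0$, every compliant step maximizes $R$. ∎

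The last statement says that compliant steps never increase the *excess*

$$\kappa_t=\max_e n_t(e)-T/2P.$$

We write $\kappa=\kappa_0$.

**Lemma 3.** *(i) In any interval $I$, each edge is used $|I|/2P$ times, up to an error of at most $\|h(I)\|+1$.*

*(ii) If the dose is at most $d$, then at all times*

$$\|c(t)\|\le\beta:=2P\left[\max(\kappa,\theta+2)+d\right]+1.\tag{5}$$

*Proof.* (i) Let $g(\omega)$ count the steps of $I$ at which the latest outcomes, including the current one, spell the word $\omega$. If $\omega$ has length at most $m$, then

$$|g(\omega+)+g(\omega-)-g(\omega)|\le1,\qquad|g(\omega+)-g(\omega-)|\le\|h(I)\|.$$

So $g(\omega\pm)$ is within $(\|h(I)\|+1)/2$ of $g(\omega)/2$. Iterate from the empty word and sum the geometric series.

(ii) A compliant step does not raise the excess, and an override raises it by at most one. Any other step has $\|c\|<\theta$, and by (i) it leaves an excess of at most $\theta+2$. With the smallest cap for which $D_t\geq 0$, we have $\|c(t)\|\le|D_t^+|=2P\kappa_t+1$. ∎

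Part (i) also gives $\kappa\le\|c(0)\|+2$. If the game starts from blank scores, then $|c_\mu|\le\max(1,\lceil\theta\rceil)$ until forgetting begins. For $\theta$ bounded above, every state of such an unmanaged game therefore has excess $O(P)$, uniformly in $\tau$.

For $I=[s,s')$ we have $h(I+\tau)-h(I)=c(s'+\tau)-c(s+\tau)$. Hence, for $s\ge-\tau$,

$$\|h(I+n\tau)-h(I)\|\le2n\beta.\tag{6}$$

This makes the recurrence described in Ref. [5] quantitative. A stored move of any shape, measured by the net number of falls, returns once per horizon and loses at most $2\beta$ each time. We measure the stored runs by

$$L=\max\{|h_z(I)|:\ z\in\{0,1\},\ I\subset[-\tau,0)\}.\tag{7}$$

A run of length $n$ in the scoring window gives $L\ge n-m$.

Small scores do not prevent large crashes. Put $k=\lceil T/2P\rceil$.

**Proposition 4.** *If $2P\nmid T$, the unmanaged game started on a repeated de Bruijn cycle produces a run of length $k+m$ with positive probability. If $2P\mid T$ and $\theta\le1$, every state with $n_t=k\mathbf1$ repeats forever through closed steps. Some of these states contain a run of length $k+m$.*

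*Proof.* In the second case $D_t=0$ with cap $k$, so $c=-\partial e_{t-T}$. The step is closed and repeats $e_{t-T}$. For the example, take $k$ de Bruijn cycles and gather all copies of $\ell_0$ into one visit.

In the first case $j=2Pk-\tau$ lies in $[2,2P]$. Repeat the previous lap of $2Pk$ steps, except that one loop $\ell_0$ may be withheld at a visit and taken at a later one. The outcomes at the other nodes still alternate, so those steps are compliant.

With cap $k$, the vector $D_t^+$ consists of the withheld loop, if any, and the next scheduled edges, $j$ edges in all. Successive exits $x_0$ are $2P-1$ steps apart, not counting $\ell_0$. So $D_t^+$ contains at most one exit whenever it contains $\ell_0$, which makes the loop steps compliant. At an exit step it contains the exit and at most one $\ell_0$, which makes the exit steps compliant. Thus $k-1$ transfers gather all $k$ loops into one visit. ∎

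## 4 Immunization

We can now state the main result.

**Theorem.** *Let $m\ge2$, let the population be crowded, and let $\tau$, $r$ and the initial state be arbitrary.*

*(a) With a dose of $O(P^4(P+\kappa)^3)$, and otherwise only nudges, the manager can cure the game by time $(2L+Q)(\tau+2)$. The implied constant is absolute, and $Q$ is a fixed polynomial in $P$ and $\kappa$.*

*(b) With dose $d$ and any number of nudges, she cannot cure it before time $(L/2\beta-3)\tau$. If $\tau>2P(\beta+1)$, she cannot eliminate runs of length $m+1$.*

*(c) If $2P\mid\tau+1$ and $\theta\le1$, a dose of the order in (a) lets her stop all intervention after a finite time, and the game stays cured.*

*(d) If $2P\nmid\tau+1$ and $\tau\ge12P^2$, then from every state the unmanaged game almost surely has infinitely many runs longer than $m+1$.*

For a game started from blank scores with $\theta$ bounded above, the dose is $O(P^7)$, although $L$ can be of order $\tau/P$. By the second case of Proposition 4, nudges alone do not always suffice.

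### 4.1 Choosing a load

Let $Y$ be the two-cycle of alternating outcomes. Since $m\ge2$, it avoids the nodes $0$ and $1$.

**Lemma 5.** *There are a circulation $G$ with entries in $\{0,1\}$ and a number $\sigma\in\{0,1\}$ such that $\partial G$ vanishes at the nodes $0$ and $1$, and the load*

$$C_*=G+\ell_0+\sigma\ell_1$$

*has $|C_*|\equiv-T\pmod{2P}$. If $2P\mid T$, we may take $G=\mathbf1-Y$ and $\sigma=1$.*

*Proof.* Let $\lambda\equiv-T-2$ with $0\le\lambda<2P$. We need $|G|\equiv\lambda$ or $\lambda+1$. Take $G=0$ for $\lambda=0$ or $2P-1$, take $G=Y$ for $\lambda=1$, and take $G=\mathbf1-Y$ for $\lambda=2P-2$.

For $2\le\lambda\le2P-3$ we use a classical argument [11]. A maximal-length linear shift-register sequence of degree $m+1$ traces a closed path using every edge except $\ell_0$ exactly once. Its sum modulo 2 with its shift by $\lambda$ is another shift of the same sequence, and so contains $m$ consecutive zeros. Some $\lambda$ consecutive edges therefore form a closed path.

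This path contains both of $\ell_1,x_1$ or neither, since separating these consecutive edges would require $\lambda=1$ or $2P-2$. Add $\ell_0$ if the path contains $x_0$, and call the result $G$. ∎

### 4.2 Filling the backlog

This is the only stage of (a) that uses overrides. Put

$$b=2P(\kappa+2P),\quad M=\lceil b/2P\rceil+3,\quad J=2PM+2,\quad\Lambda=8P(M+1),$$

so that $J$ and $\Lambda$ are $O(b)$. Put also $T_0=8P^2(2Jb+3\Lambda)=O(P^2b^2)$.

If $T<T_0$, the manager forces $T+m$ outcomes of a de Bruijn cycle and continues it by compliant steps. This proves (a), and with Proposition 4 also (c), for such $T$. Assume now that $T\ge T_0$.

**Lemma 6.** *With dose $O(Pb^3)$, and by time $(J+1)T$, the manager can reach $D_t=C_*$ for some cap. The last steps then form a path $W$ of length $O(b^2)$ that uses every edge at least twice.*

*Proof.* **Depots.** Start with the smallest cap, so that $|D_0|=2P\kappa$. Every edge $e$ occurs at least $T/2P-2P\kappa$ times in the initial state. Cut that state into blocks of length $\Lambda$ and a shorter remainder. Blocks with at most $M$ copies of $e$ account for fewer than $T/8P$ copies. Since $T\ge8P(2P\kappa+\Lambda)$, at least $T/4P$ copies lie in the other blocks. Hence at least $T/(4P\Lambda)$ blocks contain $e$ more than $M$ times.

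Choose one such block for each edge, keeping gaps of at least $Jb$ between the chosen blocks, measured modulo $T$. Each choice rules out at most $2Jb/\Lambda+3$ blocks, so $T\ge T_0$ makes this possible. We call the $2P$ chosen blocks *depots*.

**Rewriting a depot.** Let a depot $u$ occupy the times $[s,s')$. At time $t=s+T$, the vector $D_t+u$ is a flow from $\mu_t$ to $\mu_{s'}$. Suppose that $Z\ge0$ is a circulation with $|Z|\le|D_t|$ and

$$v=D_t+u-Z\ge\mathbf1.\tag{8}$$

By Euler's theorem, $v$ can be ordered as a path from $\mu_t$ to $\mu_{s'}$. The manager forces the game along it.

During these steps, $u$ and the following $|D_t|-|Z|$ edges leave the state. By Eq. (4), the new backlog is $Z$ plus those following edges. We say that the depot has been *rewritten with $Z$*, and $v$ is the new depot.

Every depot is rewritten once in each lap of $T$ steps. The backlog will have size at most $b$, so a depot grows by at most $b$ per lap, and the depots stay disjoint for $J$ laps. Between depots the manager uses the compliant steps of Lemma 2 to preserve $D_t\ge Z$.

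**First lap.** On reaching each depot, raise the cap by one and rewrite with $Z=0$. Raising the cap adds $\mathbf1$ to the backlog, so Eq. (8) holds. After this lap the backlog has size $b$.

A path decomposes into a simple path and simple cycles, each using $e$ at most once. The depot chosen for $e$ therefore now contains $\mathbf1$ plus $M$ simple cycles through $e$.

**Transport.** Call the last depot in the lap the main one. For each of the $M$ cycles $Z$ in each other depot, spend one lap as follows. Rewrite that depot, and every later one except the main depot, with $Z$. Rewrite the earlier depots and the main depot with $0$.

Since $Z$ is a load, it stays in the backlog on the way. By Eq. (8), the source loses at most $Z$, no other depot loses anything, and the main depot gains at least $Z$. After $(2P-1)M$ laps, the main depot contains every edge at least $M+1$ times.

**Last lap.** Since $b\equiv-T\pmod{2P}$ and $b\ge4P^2$, the number $\rho=(b-|C_*|)/2P$ is a nonnegative integer. Rewrite the other depots with $0$ and the main depot with $Z=C_*+\rho\mathbf1$. The entries of $Z$ are at most $\rho+2\le M-1$, so the new depot $W$ contains every edge at least twice. Since $|Z|=b$, the new backlog is exactly $Z$. Lowering the cap by $\rho$ gives $D_t=C_*$.

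At most $2PJ(\Lambda+Jb)=O(Pb^3)$ steps were forced. ∎

### 4.3 Spreading out the runs

Let $C$ be a load with $(\partial C)_z=0$ at a constant history $z$, and with $C(\ell_{z'})\ge C(x_{z'})$ at the other one, $z'$. We use two modes.

* In the *full* mode, $D_t=C+\ell_z$ and the game takes $e_{t-T}$. This is compliant by Lemma 2, and the mode is preserved.
* In the *empty* mode, $D_t=C+e_{t-T-1}$ and the game takes $e_{t-T-1}$, again preserving the mode. Here $D_t^+-C=e_{t-T-1}+e_{t-T}$. If these two edges are not siblings, the step is compliant because $C$ is a load. If they are siblings, they are a loop and its exit, and the step is compliant because $C(\ell)\ge C(x)$ at both constant histories.

Whenever $D_t^+-C=\ell_z+x_z$, both edges at $z$ are compliant. Taking the exit leads to the full mode, and taking the loop leads to the empty mode. The manager thus has a carrier with room for one loop, much like the carrier of a box-ball system [12]. Apart from the loops $\ell_z$, the path repeats from lap to lap.

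Let $V$ be the number of visits to $z$ per lap. It is positive because the lap contains the non-loop edges of $W$. Let $p_i$ be the number of loops at visit $i$. Put $q_i=1$ if the mode is full after that visit, and $q_i=0$ otherwise. Then

$$p_i=p_{i-V}+q_{i-1}-q_i,\tag{9}$$

and the manager may choose $q_i$ freely, subject to $p_i\ge0$.

Start in the full mode, so that $q_0=1$, and define heights by $y_i=y_{i-1}+p_i-1$. The lap ending with visit $i$ has edge counts $K\mathbf1-C-q_i\ell_z$, and so contains $V-q_i$ loops at $z$. Hence $y_i=y_{i-V}-q_i$.

Let $y_*=\min_{-V<i\le0}y_i$. For $i\ge1$, choose $q_i=1$ exactly when $y_{i-V}>y_*$. This choice could give $p_i<0$ only if $p_{i-V}=0$, $q_i=1$ and $q_{i-1}=0$. That is impossible for $i=1$. For $i\ge2$, the first two conditions give $y_{i-1-V}=y_{i-V}+1>y_*$, so $q_{i-1}=1$. The choice is therefore allowed, and

$$y_i=\max(y_{i-V}-1,\ y_*).\tag{10}$$

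The range of the heights falls by one per lap until it vanishes. One lap later, every visit to $z$ has exactly one loop and the mode is empty.

*Proof of (a).* After Lemma 6, apply this procedure with $z=0$ and $C=G+\sigma\ell_1$. Then refill the carrier:

* If $\sigma=1$, withhold one loop at node $0$. The backlog becomes $(G+\ell_0)+\ell_1$.
* If $\sigma=0$, withhold one loop at node $1$. This is compliant because $(\partial G)_1=0$, and the backlog becomes $G+\ell_1$.

In either case the procedure applies again, with $z=1$ and $C=G+\sigma\ell_0$. It leaves the visits to node $0$ unchanged. Afterwards every visit has at most one loop, and the empty mode repeats this lap forever by compliant steps. The dose is $d=O(Pb^3)=O(P^4(P+\kappa)^3)$.

It remains to bound the time. Put $H_\mu(t)=h_\mu([-\tau,t))$, so that

$$H_\mu(t)=H_\mu(t-\tau)+c_\mu(t).\tag{11}$$

Every step is compliant or counted in $d$, so $\|c\|\le2P(\kappa+d)+1$ throughout. The range of $H_z$ on $[-\tau,0]$ is at most $L$. By Eq. (11), it is at most $L+O(JP(\kappa+d))$ when the first spreading stage begins.

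Up to sign and a constant, the heights $y_i$ are values of $H_z$. The first stage only repeats the visits to node $1$, so it changes their range over a lap by $O(1)$. The two stages thus take at most $2L+O(JP(\kappa+d))$ laps, each of at most $\tau+2$ steps. ∎

This gives a precise sense to the immunization proposed in Ref. [4]. The steps of a long fall are spent one at a time, as small falls elsewhere.

### 4.4 Optimality

*Proof of (b).* Suppose that the game is cured at $t_*$, and count $h_z$ as loops minus exits. Every interval $I$ after $t_*$ has $h_z(I)\le1$. If $|I|\le\tau$, extend $I$ forward to a full scoring window. That window has $|h_z|\le\beta$ and the added part has $h_z\le1$, so $h_z(I)\ge-\beta-1$.

Apply Eq. (6) to an interval attaining $L$, with $n=\lceil t_*/\tau\rceil+1$. This gives $L\le\beta+1+2n\beta$, and hence $t_*\ge(L/2\beta-3)\tau$.

By Lemma 3, every scoring window contains each loop at least $\tau/2P-\beta-1$ times. This number is positive when $\tau>2P(\beta+1)$. ∎

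### 4.5 Withdrawing the manager

*Proof of (c).* Use $G=\mathbf1-Y$ and $\sigma=1$. When refilling the carrier, withhold the loop at a visit whose exit belongs to the current copy of $W$. The second stage ends in the empty mode with $C=\mathbf1-Y+\ell_0$. Every visit now has one loop, except for this visit to node $0$.

Let $W'$ be the current copy of $W$, extended so that it begins and ends away from the nodes $0$ and $1$. It has length $O(b^2)$, contains the exceptional visit, and uses each non-loop edge at least twice.

Delete its loops and one copy of $Y$. Every non-loop edge is still present, so what remains can be ordered as a path with the same endpoints. Insert one loop at each visit. The resulting path has edge counts $W'-Y+\ell_0$.

When $W'$ is next due, the manager forces this path instead. At that moment the backlog is $C$ plus the first edge of $W'$. The rest of $W'$ leaves the state during the $|W'|-1$ forced steps. The new backlog is therefore $C+Y-\ell_0=\mathbf1$.

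All edges now have the same count, and every visit has one loop. By Proposition 4, the state repeats forever without intervention. ∎

*Proof of (d).* The game is a finite Markov chain, and compliant steps have positive probability. It suffices to show that every state has a compliant continuation that takes $\ell_0$ twice in succession. Suppose that some state has none.

Consider the following compliant continuation. At node $0$, exit whenever this is compliant. At any other node with $c_\mu=0$, move $H_\mu$ toward zero, choosing arbitrarily if $H_\mu=0$. When $c_\mu\ne0$, Eq. (11) shows that a compliant step moves $H_\mu$ toward one of its earlier values. Thus $H_\mu$ is bounded for every $\mu\ne0$.

We consider only times after $2T$, and call a visit to node $0$ without a loop a *miss*. In the scoring window, every loop of a completed visit is canceled by its exit. Two facts follow.

1. *After a miss at $t_0$, node $0$ is not visited before $t_0+\tau$.* Otherwise exits would outnumber loops on arrival. After one loop they would still be at least as numerous, and a second loop would be compliant.
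2. *A loop at time $t$ requires $e_{t-\tau}=x_0$.* The loop is taken only if the window has an uncanceled exit. By Fact 1, that exit must be the first edge of the window.

Suppose first that there are no misses. Then $H_0$ is also bounded, and Lemma 3(i) shows that $\ell_0$ has long-run frequency $1/2P$. By Fact 2, a loop at $t$ implies a loop at $t-T$. The number of loops $\ell_0$ in the last $T$ steps is therefore nonincreasing, and eventually constant. The constant must be $T/2P$, which is not an integer.

Suppose instead that there is a miss at $t_0$. By Fact 2, an exit that follows a loop comes exactly $T$ steps after another exit. With Fact 1, this shows that the exits before the next miss can occur only at $t_0+T,\,t_0+2T,\dots$. Each miss is followed by a gap of at least $\tau$. From then on, any $\tau$ consecutive steps contain at most two exits $x_0$.

Now let an edge be used at most $\alpha$ times in every sufficiently late window of $\tau$ steps. Compliance at the last use of its sibling bounds the sibling's count by $\alpha+1$. Each edge entering their common starting node is then used at most $2\alpha+1$ times in every sufficiently late window.

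Start from $x_0$ with $\alpha=2$. Every node is within $m$ steps of node $0$, so $m+1$ iterations bound all edge counts by $6P-1$. This gives $\tau<12P^2$, a contradiction. ∎

### 4.6 Size of the population

Condition (2) asks for very large $N$. For $\theta\le1$, parts (a)–(c) need only polynomially many agents, because they use Lemma 1 only at states with $\|c\|\le\beta$.

In the proof of that lemma, all pairs with $a^\mu\ne b^\mu$ and $X(a)=X(b)\ge0$ are unmatched and have $f=1$. The variable $X$ is symmetric and takes at most $\beta+1$ values. These pairs therefore form a fraction at least $1/[4(\beta+1)]$ of all pairs.

There are at most $P(2\beta+1)^P$ choices of $(\mu,c)$. Hoeffding's inequality and a union bound then give the sign rule at all these closed steps, with high probability, once $N\gg P\beta^2\log\beta$. The same bound gives a mean cost $O(\sqrt{NP\log\beta})$ per nudge.

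## 5 Conclusion

We have shown that a crash stored in the crowded GCMG can be removed with a dose that does not depend on its size or on the agents' horizon. Afterwards no drawdown lasts more than $m+1$ steps. The treatment takes a number of horizons proportional to the stored imbalance, and no bounded dose can improve that order. For long horizons and $\theta\le1$, the manager can eventually withdraw exactly when $2^{m+1}$ divides $\tau+1$.

The result has three limits. It does not cover populations as small as the 101 agents of Ref. [4]. The dose depends on the initial excess, which we have bounded uniformly in $\tau$ only when $2r-\tau$ is bounded above. Finally, the cure concerns uninterrupted falls and rises, and need not remove the interrupted trends called cyclic-node crashes in Ref. [5]. Forcing a de Bruijn cycle removes those too, at a dose of $\tau+m+1$. Equation (6) shows that order $\tau$ can be necessary if this must be done within a bounded number of horizons. Whether a slower treatment removes them with a bounded dose remains open.

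## References

[1] A. Johansen and D. Sornette, Large stock market price drawdowns are outliers, J. Risk 4 (2002) 69.

[2] N.F. Johnson, M. Hart, P.M. Hui and D. Zheng, Int. J. Theor. Appl. Finance 3 (2000) 443.

[3] D. Challet and Y.-C. Zhang, Physica A 246 (1997) 407.

[4] M.L. Hart, D. Lamper and N.F. Johnson, Crash avoidance in a complex system, arXiv:cond-mat/0206228.

[5] P. Jefferies, D. Lamper and N.F. Johnson, Anatomy of extreme events in a complex adaptive system, arXiv:cond-mat/0201540.

[6] D. Lamper, P. Jefferies, M. Hart and N.F. Johnson, Managing catastrophic changes in a collective, arXiv:cond-mat/0210132.

[7] D.M.D. Smith and N.F. Johnson, Predictability, risk and online management in a complex system of adaptive agents, arXiv:physics/0605065.

[8] M.L. Hart, P. Jefferies and N.F. Johnson, Dynamics of the time horizon minority game, arXiv:cond-mat/0102384.

[9] P. Jefferies, M.L. Hart and N.F. Johnson, Deterministic dynamics in the minority game, Phys. Rev. E 65 (2002) 016105.

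[10] J.B. Satinover and D. Sornette, Cycles, determinism and persistence in agent-based games and financial time-series, arXiv:0805.0428.

[11] S.W. Golomb, *Shift Register Sequences*, Holden-Day, San Francisco, 1967.

[12] D. Takahashi and J. Matsukidaira, Box and ball system with a carrier and ultradiscrete modified KdV equation, J. Phys. A 30 (1997) L733.
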